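\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{condtn}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\LF}{\mathcal{L}}
\newcommand{\Sn}{\mathbb{S}^{n}}

\begin{document}

\title[A short proof of uniqueness of self-similar solutions]{A short proof of the uniqueness of closed self-similar solutions to $\sigma_k^{\alpha}$-curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gao, Li and Ma proved that round spheres are the only closed strictly convex solutions of $\sigma_k^{\alpha}=\langle X,\nu\rangle$ in $\mathbb{R}^{n+1}$ when $1\le k\le n-1$ and $\alpha\ge\frac1k$. We give a short self-contained proof. It consists of one scalar differential inequality, obtained by computing in a suitably rotating frame, and one application of the strong maximum principle. The same argument treats $F+C=\langle X,\nu\rangle$ for every inverse concave $F$ of degree at least one and every constant $C\le0$. It never differentiates $F$ twice, and it needs no case distinctions.
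\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Throughout, $X:M\to\mathbb{R}^{n+1}$, $n\ge2$, is a smooth closed connected hypersurface with outward unit normal $\nu$. It is \emph{strictly convex} if its principal curvatures $\lambda=(\lambda_1,\dots,\lambda_n)$ lie everywhere in the positive cone $\Gamma_+=(0,\infty)^n$. Our subject is the equation
\begin{equation}\label{eq:sigma}
\sigma_k^{\alpha}=\langle X,\nu\rangle ,
\end{equation}
in which $\sigma_k$ is the $k$-th elementary symmetric function of $\lambda$. Its solutions shrink homothetically under the flow with normal velocity $-\sigma_k^{\alpha}$, and are therefore called self-similar.

The mean curvature and the Gauss curvature were understood first.

\begin{thm}[Huisken \cite{H}]
A closed solution of $\sigma_1=\langle X,\nu\rangle$ with $\sigma_1\ge0$ is a round sphere.
\end{thm}

\begin{thm}[Choi--Daskalopoulos \cite{CD}, Brendle--Choi--Daskalopoulos \cite{BCD}]
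A closed strictly convex solution of $\sigma_n^{\alpha}=\langle X,\nu\rangle$ is a round sphere if $\alpha>\frac1{n+2}$, and an ellipsoid if $\alpha=\frac1{n+2}$.
\end{thm}

The purpose of this paper is to give a simple proof of the corresponding result for $k<n$.

\begin{thm}[Gao--Li--Ma \cite{GLM}]\label{mainthm}
Let $1\le k\le n-1$ and $\alpha\ge\frac1k$. Every closed strictly convex solution of \eqref{eq:sigma} is a round sphere.
\end{thm}

We also recover the two extensions given in \cite{GLM}. Write $S_k=\sum_i\lambda_i^k$.

\begin{thma}
Suppose that $1\le k\le n-1$, $\alpha\ge\frac1k$ and $C\le0$, or that $k=n$, $\alpha\ge\frac1{n+2}$ and $C<0$. Every closed strictly convex solution of $\sigma_k^{\alpha}+C=\langle X,\nu\rangle$ is a round sphere.
\end{thma}

\begin{thmb}
Suppose that $k\ge1$, $\alpha\ge\frac1k$ and $C\le0$. Every closed strictly convex solution of $S_k^{\alpha}+C=\langle X,\nu\rangle$ is a round sphere.
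\end{thmb}

It costs nothing more to work with the equation
\begin{equation}\label{eq:F}
F(\lambda)+C=\langle X,\nu\rangle
\end{equation}
under the following hypotheses.

\begin{condtn}\label{condtn}
The function $F:\Gamma_+\to(0,\infty)$ is smooth and symmetric, and
\begin{itemize}
\item[i)] $\partial F/\partial\lambda_i>0$ for all $i$;
\item[ii)] $F$ is homogeneous of degree $\beta>0$;
\item[iii)] $F$ is \emph{inverse concave}, meaning that $G(r)=F(r_1^{-1},\dots,r_n^{-1})^{-1/\beta}$ is concave on $\Gamma_+$.
\end{itemize}
\end{condtn}

\begin{thm}\label{thmg}
Let $F$ satisfy Condition \ref{condtn} with $\beta\ge1$, and let $C\le0$. Every closed strictly convex solution of \eqref{eq:F} is a round sphere centred at the origin.
\end{thm}

\begin{remark}
By Lemma \ref{lem:concave}, Theorem \ref{thmg} applies to $\sigma_k^\alpha$, to $S_k^\alpha$, and to all the functions in the general theorem of \cite{GLM}. The statement is essentially known. McCoy \cite{M} proved it for $\beta=1$, $C=0$. Gao, Li and Wang \cite{GLW} proved it for $\beta>1$, $C=0$, and noted that $C\le0$ is similar. Our contribution is the proof.
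\end{remark}

Like the proofs in \cite{GLM,GLW}, ours uses the function
\[
W=\frac{F}{\lambda_{\min}}-\frac{\beta-1}{2\beta}|X|^2
\]
introduced in \cite{CD,BCD}. The usual strategy has two stages. One first shows that the maximum points of $W$ are umbilic, and then applies the strong maximum principle near such a point to a second, smooth function $Z$. This is the route of \cite{GLM}, where $\alpha=\frac1k$ needs an additional argument, of Chen \cite{C} and Chen--Gao \cite{CG}, and of the first proof in \cite{GLW}. The second proof in \cite{GLW} is the closest to ours. Following \cite{M}, it applies a maximum principle for tensors to a tensor whose largest eigenvalue is $W$ up to a constant. Integral methods are available in special cases: see Ivaki--Milman \cite{IM} for the Gauss curvature, and Luo--Wei--Zhang--Zhou \cite{LWZZ} for $2\le k\le n-1$ with $\alpha=1$.

We parametrize $M$ by its Gauss map, with support function $u$. At an arbitrary point we choose a frame whose first vector turns in the direction of $-\nabla\log F$, and we use it twice. It gives an explicit smooth function $\varphi$ touching $W$ from below. It also gives a linear inequality, which replaces the equation. A few lines of calculation then show that
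\[
\LF\varphi+\Lambda|\nabla\varphi|\ge\Lambda^{-1}|\nabla u|^2
\]
at that point, for an elliptic operator $\LF$ and a constant $\Lambda$. Hence $W$ is constant, and then so is $u$. The argument needs no second test function, no tensor maximum principle, no formula for the second derivatives of $F$ or of an eigenvalue, and no discussion of multiplicities. The endpoint $\beta=1$ and the constant $C$ require no extra work.

Besides $W$ itself, several ideas are borrowed. The use of the support function follows \cite{C,CG}, and inverse concavity as the hypothesis comes from \cite{M,GLW}. Gaining a good term by prescribing the derivative of a test vector is the idea behind Andrews' tensor maximum principle \cite{A}. The strong maximum principle for functions with smooth lower barriers is due to Calabi \cite{Ca}, and Bryan, Ivaki and Scheuer \cite{BIS} used its viscosity form for eigenvalues to shorten proofs of constant rank theorems.

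Section \ref{Sec:Prop} contains the algebra, and Section \ref{Sec:Formulas} the standard formulas for the support function. The differential inequality is derived in Section \ref{Sec:W}, and Theorem \ref{thmg} follows in Section \ref{Sec:thmg}. Section \ref{Sec:ThmAB} deduces Theorem \ref{mainthm} and Theorems A and B. It includes a separate calculation for the range $k=n$, $\alpha<\frac1n$ of Theorem A, which plays no part in the other results.

\section{Some properties of inverse concave functions}\label{Sec:Prop}

Under i) and ii) of Condition \ref{condtn}, $G$ is symmetric and homogeneous of degree one. For $r\in\Gamma_+$ we put $\gamma_i=\frac{\partial G}{\partial r_i}(r)$, so that
\begin{equation}\label{eq:euler}
\gamma_i>0,\qquad \sum_i\gamma_ir_i=G(r).
\end{equation}
The tangent plane to the graph of $G$ at $r$ is thus the graph of $s\mapsto\sum_i\gamma_is_i$. The first lemma is known; see \cite[Section 2]{GLW}.

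\begin{lem}\label{lem:concave}
If $F$ satisfies i) and ii), and $t\mapsto\log F(e^{t_1},\dots,e^{t_n})$ is convex, then $F$ satisfies iii). In particular, for $\alpha>0$, both $\sigma_k^{\alpha}$ and $S_k^{\alpha}$ satisfy Condition \ref{condtn} with $\beta=k\alpha$.
\end{lem}

\begin{proof}
By hypothesis, $\log G$ is a concave function of $(\log r_1,\dots,\log r_n)$. Its partial derivatives in these variables are $\theta_i=\gamma_ir_i/G(r)$, which are positive and sum to one. By concavity and the arithmetic-geometric mean inequality, for every $s\in\Gamma_+$,
\[
G(s)\le G(r)\prod_i\Big(\frac{s_i}{r_i}\Big)^{\theta_i}\le G(r)\sum_i\theta_i\frac{s_i}{r_i}=\sum_i\gamma_is_i .
\]
So $G$ lies below all its tangent planes and is concave. Finally, $\sigma_k(e^t)$ and $S_k(e^t)$ are sums of exponentials of linear functions of $t$, so their logarithms are convex by H\"older's inequality.
\end{proof}

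The convexity assumed in Lemma \ref{lem:concave} is the ``key inequality'' of \cite{GLM}, written in logarithmic variables. Condition \ref{condtn} iii) will enter only through the next lemma.

\begin{lem}\label{lem:linear}
Let $F$ satisfy Condition \ref{condtn} and fix $r\in\Gamma_+$. If $B$ is a positive definite symmetric matrix with eigenvalues $s=(s_1,\dots,s_n)$, then
\[
G(s)\le\sum_i\gamma_iB_{ii}.
\]
\end{lem}

\begin{proof}
We have $B_{ii}=\sum_jO_{ij}^2s_j$ for an orthogonal matrix $O$. By Birkhoff's theorem, the doubly stochastic matrix $(O_{ij}^2)$ is a convex combination of permutation matrices. Since $G$ is symmetric and concave, $G(s)\le G(B_{11},\dots,B_{nn})\le\sum_i\gamma_iB_{ii}$.
\end{proof}

\section{Fundamental formulas for the support function}\label{Sec:Formulas}

Let $M$ be a closed strictly convex solution of \eqref{eq:F}, where $F$ satisfies Condition \ref{condtn}. The Gauss map is a diffeomorphism, so we regard $X$ and $u=\langle X,\nu\rangle$ as functions of $x=\nu\in\Sn$. From now on $\nabla$ is the connection of the round sphere, and we write
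\[
b_{ij}=u_{ij}+u\delta_{ij},\qquad b_{ijk}=\nabla_kb_{ij},\qquad b_{ijkl}=\nabla_l\nabla_kb_{ij}
\]
in an orthonormal frame. As is well known, $X=ux+\nabla u$, and the eigenvalues $r_1\ge\dots\ge r_n>0$ of $b$ are the reciprocals of the principal curvatures. Set
\[
q=\frac1\beta,\qquad v=u-C,\qquad w=\nabla\log v,\qquad \rho=\frac{|X|^2}2=\frac{u^2+|\nabla u|^2}{2}.
\]
Here $v=F>0$, and \eqref{eq:F} takes the form
\begin{equation}\label{eq:G}
G(r)=v^{-q}\qquad\text{on }\Sn .
\end{equation}

Fix $x_0\in\Sn$ and an orthonormal basis $e_1,\dots,e_n$ at $x_0$ in which $b_{ij}=r_i\delta_{ij}$. Extend it by parallel transport along the geodesics from $x_0$, and let $y_1,\dots,y_n$ be the associated normal coordinates. At $x_0$, the operators $\partial_i=\partial/\partial y_i$ and $\partial_i^2$ then act on functions, and on the components $b_{jk}$, as $\nabla_i$ and $\nabla_i\nabla_i$. We regard $\gamma_i=\frac{\partial G}{\partial r_i}(r(x_0))$ as constants, abbreviate $G=G(r(x_0))$, and define
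\[
\LF f=\sum_i\gamma_i\nabla_i\nabla_if\qquad\text{at }x_0 .
\]
The summation convention is not used.

\begin{prop}\label{prop:formulas}
The tensor $b_{ijk}$ is totally symmetric, and at $x_0$ we have
\begin{align}
b_{jjii}&=b_{iijj}+r_j-r_i,\label{eq:comm}\\
\LF v&=\sum_i\gamma_i(r_i-u),\label{eq:Lv}\\
\nabla_1\nabla_1v^{-q}&=-qG\,\frac{r_1-u}{v}+q(q+1)Gw_1^2,\label{eq:v11}\\
\rho_i=vr_iw_i,\qquad \LF\rho&=\sum_i\gamma_ir_i(r_i-u)-qvG|w|^2.\label{eq:Lrho}
\end{align}
\end{prop}

\begin{proof}
The Ricci identity $u_{ijk}-u_{ikj}=u_j\delta_{ik}-u_k\delta_{ij}$ gives the symmetry of $b_{ijk}$. The Ricci identity for $b$ then gives $b_{jjii}=b_{jiji}=b_{jiij}+r_j-r_i=b_{iijj}+r_j-r_i$. Formulas \eqref{eq:Lv} and \eqref{eq:v11} follow from $v_{ii}=r_i-u$ and \eqref{eq:G}.

Next, $\rho_i=\sum_jb_{ij}u_j$ near $x_0$, so $\rho_{ii}=r_i(r_i-u)+\sum_jb_{iij}u_j$ at $x_0$. By Lemma \ref{lem:linear}, \eqref{eq:euler} and \eqref{eq:G}, the function $\sum_i\gamma_ib_{ii}-v^{-q}$ is nonnegative and vanishes at $x_0$. Hence $\sum_i\gamma_ib_{iij}=-qGw_j$ there. Since $u_j=vw_j$, this proves \eqref{eq:Lrho}.
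\end{proof}

\section{Analysis of $W$ at an arbitrary point}\label{Sec:W}

In this section $0<q\le1$ and $C\le0$. In the present notation, $W$ is the continuous function
\[
W=v\,r_{\max}-(1-q)\rho ,
\]
where $r_{\max}$ is the largest eigenvalue of $b$. The point $x_0$ is still arbitrary, and we put $d_i=r_1-r_i\ge0$ at $x_0$.

\begin{lem}\label{lem:frame}
Near $x_0$ there is a smooth function $\psi\le r_{\max}$ such that, at $x_0$, we have $\psi=r_1$, $\psi_i=b_{11i}$ and
\begin{equation}\label{eq:Lpsi}
\LF\psi\ge\nabla_1\nabla_1v^{-q}+\sum_i\gamma_id_i-\sum_{i>1}\gamma_im_i,\qquad m_i=4w_ib_{11i}+2d_iw_i^2 .
\end{equation}
\end{lem}

\begin{proof}
Let $A$ be the constant skew-symmetric matrix with $A_{1i}=-A_{i1}=w_i(x_0)$ for $i>1$ and all other entries zero. Define
\[
B=e^{-y_1A}\,(b_{ij})\,e^{y_1A},\qquad \psi=B_{11}.
\]
This is the matrix of $b$ in a rotated orthonormal frame, so $\psi\le r_{\max}$, with equality at $x_0$. At $x_0$, derivatives in $y_2,\dots,y_n$ do not see the rotation, while
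\[
\partial_1B=\nabla_1b+[b,A],\qquad \partial_1^2B=\nabla_1\nabla_1b+2[\nabla_1b,A]+[[b,A],A].
\]
The matrix $[b,A]$ is symmetric, with zero diagonal and with $[b,A]_{1i}=d_iw_i$. In particular $\psi_i=b_{11i}$ for all $i$. For any symmetric $S$, the commutator $[S,A]$ has trace zero, and $[S,A]_{ii}=2w_iS_{1i}$ for $i>1$. Therefore
\begin{equation}\label{eq:B}
\partial_1^2B_{ii}=b_{ii11}+m_i\quad(i>1),\qquad \partial_1^2B_{11}=b_{1111}-\sum_{i>1}m_i .
\end{equation}
Using \eqref{eq:B}, then \eqref{eq:comm}, then \eqref{eq:B} again, we find
\begin{align*}
\LF\psi&=\sum_i\gamma_ib_{11ii}-\gamma_1\sum_{i>1}m_i
=\sum_i\gamma_i(b_{ii11}+d_i)-\gamma_1\sum_{i>1}m_i\\
&=\partial_1^2\Big(\sum_i\gamma_iB_{ii}\Big)+\sum_i\gamma_id_i-\sum_{i>1}\gamma_im_i .
\end{align*}
Since $B$ has the same eigenvalues as $b$, Lemma \ref{lem:linear} and \eqref{eq:G} give $\sum_i\gamma_iB_{ii}\ge v^{-q}$ near $x_0$, with equality at $x_0$. The second derivative test in the variable $y_1$ now yields \eqref{eq:Lpsi}.
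\end{proof}

\begin{prop}\label{prop:W}
There is a constant $\Lambda\ge1$, independent of $x_0$, with the following property. Near $x_0$ there is a smooth function $\varphi\le W$ with $\varphi(x_0)=W(x_0)$ and
\begin{equation}\label{eq:main}
\LF\varphi+\Lambda|\nabla\varphi|\ge\Lambda^{-1}|\nabla u|^2\qquad\text{at }x_0 .
\end{equation}
\end{prop}

\begin{proof}
Take $\varphi=v\psi-(1-q)\rho$. As $v>0$, it touches $W$ from below at $x_0$. At that point,
\begin{equation}\label{eq:dphi}
\varphi_i=v\,(b_{11i}+d_iw_i+qr_iw_i)
\end{equation}
and
\[
\LF\varphi=v\LF\psi+r_1\LF v+2v\sum_i\gamma_iw_ib_{11i}-(1-q)\LF\rho .
\]
Insert \eqref{eq:Lpsi} and \eqref{eq:Lv}--\eqref{eq:Lrho}, and separate the terms without $w$ from those with $w$. This gives $\LF\varphi\ge J_1+vJ_2$, where, by \eqref{eq:euler},
\begin{align*}
J_1&=\sum_i\gamma_i\Big(-qr_i(r_1-u)+vd_i+r_1(r_i-u)-(1-q)r_i(r_i-u)\Big)\\
&=\sum_i\gamma_id_i\big((1-q)r_i-C\big)\ge0
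\end{align*}
and
\[
J_2=q(q+1)Gw_1^2+q(1-q)G|w|^2+2\gamma_1w_1b_{111}-2\sum_{i>1}\gamma_iw_i(b_{11i}+d_iw_i).
\]
The first two terms of $J_2$ add up to at least $2qGw_1^2$. In the other terms we eliminate $b_{11i}$ by \eqref{eq:dphi}, recalling that $d_1=0$. Since $G-\gamma_1r_1=\sum_{i>1}\gamma_ir_i$, we obtain
\begin{equation}\label{eq:explicit}
\LF\varphi\ge2qv\sum_{i>1}\gamma_ir_i(w_1^2+w_i^2)+2\gamma_1w_1\varphi_1-2\sum_{i>1}\gamma_iw_i\varphi_i .
\end{equation}
Because $n\ge2$, we have $\sum_{i>1}(w_1^2+w_i^2)\ge|w|^2=v^{-2}|\nabla u|^2$. By compactness, $v$, $r_i$ and $\gamma_i$ lie between positive constants and $|w|$ is bounded, uniformly in $x_0$. So \eqref{eq:explicit} implies \eqref{eq:main}.
\end{proof}

\begin{remark}
Without the rotation, $J_2$ would contain $2\gamma_iw_ib_{11i}$ for $i>1$. By \eqref{eq:dphi}, this equals $-2\gamma_i(d_i+qr_i)w_i^2$ up to a multiple of $\varphi_i$, and has the wrong sign. The rotation replaces it by $2q\gamma_ir_iw_i^2$.
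\end{remark}

\section{Proof of Theorem \ref{thmg}}\label{Sec:thmg}

The first step is the strong maximum principle of Hopf and Calabi \cite{Ca}. We include the argument, which is brief on the sphere.

\begin{lem}\label{lem:const}
If $\beta\ge1$ and $C\le0$, then $W$ is constant.
\end{lem}

\begin{proof}
Suppose that the compact set $\Sigma=\{W=\max W\}$ omits a point of $\Sn$. Take a coordinate function of the stereographic projection from that point, and cut it off near the point. This gives $\eta\in C^\infty(\Sn)$ with $|\nabla\eta|$ bounded away from zero on an open set $U\supset\Sigma$. Let $h=e^{N\eta}$. The $\gamma_i$ lie between fixed positive constants, so for $N$ large we have, at every point of $U$,
\[
\LF h-\Lambda|\nabla h|=Nh\Big(N\sum_i\gamma_i\eta_i^2+\LF\eta-\Lambda|\nabla\eta|\Big)>0 .
\]
For small $\delta>0$, the maximum of $W+\delta h$ over $\Sn$ is attained at some $x_0\in U$. With $\varphi$ as in Proposition \ref{prop:W}, the smooth function $\varphi+\delta h$ has a local maximum at $x_0$. There $\nabla\varphi=-\delta\nabla h$ and $\LF\varphi\le-\delta\LF h$, whence
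\[
\LF\varphi+\Lambda|\nabla\varphi|\le-\delta\big(\LF h-\Lambda|\nabla h|\big)<0 .
\]
This contradicts \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmg}]
Let $x_0\in\Sn$. Since $W$ is constant, the function $\varphi$ of Proposition \ref{prop:W} has a local maximum at $x_0$. Thus $\nabla\varphi=0$ and $\LF\varphi\le0$ at $x_0$, and \eqref{eq:main} forces $\nabla u(x_0)=0$. So $u$ is constant, and $X=ux$ is a round sphere centred at the origin.
\end{proof}

\section{Proofs of Theorem \ref{mainthm}, Theorem A and Theorem B}\label{Sec:ThmAB}

\begin{proof}[Proof of Theorem \ref{mainthm} and Theorem B]
By Lemma \ref{lem:concave}, $\sigma_k^{\alpha}$ and $S_k^{\alpha}$ satisfy Condition \ref{condtn} with $\beta=k\alpha\ge1$. Apply Theorem \ref{thmg}.
\end{proof}

The same reasoning proves Theorem A whenever $\alpha\ge\frac1k$. The remaining range concerns only the Gauss curvature. For completeness we treat it with the function $Z$ of \cite{BCD}, as is done in \cite{GLM}, arranging the calculation around one square.

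\begin{prop}\label{prop:gauss}
If $\frac1{n+2}\le\alpha\le\frac12$ and $C<0$, then every closed strictly convex solution of $\sigma_n^{\alpha}+C=\langle X,\nu\rangle$ is a round sphere.
\end{prop}

\begin{proof}
Put $p=1/\alpha\in[2,n+2]$. The equation reads $\log\det b=-p\log v$, and Section \ref{Sec:Formulas} applies with $q=p/n$ and $\gamma_i=G/(nr_i)$. We use the smooth elliptic operator $L=\sum_{i,j}(b^{-1})^{ij}\nabla_i\nabla_j=\frac nG\LF$. Write
\[
\tau=\tr b,\qquad H=\tr b^{-1},\qquad Z=v\tau-(n-p)\rho,\qquad \|T\|^2=\sum_{i,j,l}\frac{T_{ijl}^2}{r_ir_j}.
\]
Differentiating the equation gives
\[
\sum_i\frac{b_{iil}}{r_i}=-pw_l,\qquad \sum_i\frac{b_{iill}}{r_i}-\sum_{i,j}\frac{b_{ijl}^2}{r_ir_j}=-p\,\frac{r_l-u}{v}+pw_l^2 .
\]
Together with Proposition \ref{prop:formulas}, this yields
\begin{gather*}
L\tau=\|\nabla b\|^2-p\,\frac{\tau-nu}{v}+p|w|^2+\tau H-n^2,\\
Lv=n-uH,\qquad L\rho=\tau-nu-pv|w|^2 .
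\end{gather*}
Consequently
\begin{equation}\label{eq:LZ}
LZ=-C(\tau H-n^2)+v\Big(\|\nabla b\|^2+2\sum_i\frac{w_i\tau_i}{r_i}+p(n+1-p)|w|^2\Big).
\end{equation}

Let $T_{ijl}=b_{ijl}+w_lb_{ij}+w_ib_{jl}+w_jb_{il}$. Expanding the square, and using $\sum_jb_{ijj}=\tau_i$ and $Z_i=v\big(\tau_i+\tau w_i-(n-p)r_iw_i\big)$, we get
\begin{align*}
\|T\|^2&=\|\nabla b\|^2+4\sum_i\frac{w_i\tau_i}{r_i}+2\tau\sum_i\frac{w_i^2}{r_i}+(n+6-2p)|w|^2\\
&=\|\nabla b\|^2+2\sum_i\frac{w_i\tau_i}{r_i}+\frac2v\sum_i\frac{w_iZ_i}{r_i}+(3n+6-4p)|w|^2 .
\end{align*}
Also $\sum_iT_{iil}/r_i=(n+2-p)w_l$, so $\|T\|^2\ge\frac1n(n+2-p)^2|w|^2$ by the Cauchy--Schwarz inequality. Hence \eqref{eq:LZ} becomes
\begin{align*}
LZ+2\sum_i\frac{w_iZ_i}{r_i}&=-C(\tau H-n^2)+v\Big(\|T\|^2+(n+2-p)(p-3)|w|^2\Big)\\
&\ge-C(\tau H-n^2)+\frac{n-1}{n}(n+2-p)(p-2)\,v|w|^2 .
\end{align*}
Both terms on the right are nonnegative, since $\tau H\ge n^2$. By Hopf's strong maximum principle $Z$ is constant, so both terms vanish. As $C<0$, we get $\tau H=n^2$, that is, $r_1=\dots=r_n$ everywhere. Thus $M$ is totally umbilic, and is a round sphere.
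\end{proof}

\begin{proof}[Proof of Theorem A]
For $\alpha\ge\frac1k$, use Lemma \ref{lem:concave} and Theorem \ref{thmg}. Otherwise $k=n$, $C<0$ and $\frac1{n+2}\le\alpha<\frac1n\le\frac12$, and Proposition \ref{prop:gauss} applies.
\end{proof}

\end{document}
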